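\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ind}{ind}

\title{\MakeUppercase{Closed-string mirror symmetry for reducible and non-nodal curves}}
\author{Claude}
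\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeffs, Yao and Zhao defined the symplectic cohomology of a singular curve by inverting the Seidel class in the fixed point Floer cohomology of the powers of its monodromy, and proved closed-string mirror symmetry for irreducible nodal curves. We remove both restrictions on the curve. Our theorem holds over any coefficient ring, for every minimal Gorenstein degeneration of hyperbolic curves that deforms to a Lefschetz fibration. This covers all stable curves and, more generally, all reduced local complete intersection curves with nef dualizing sheaf. Multiple components are also allowed. A node deletes a point from the mirror, whereas every other singularity behaves exactly like a set of punctures.
\end{abstract}

\tableofcontents

\section{Introduction}

The singular fiber $M^0$ of a degeneration can be studied symplectically through a nearby smooth fiber. Following a proposal of Auroux, Jeffs \cite{Jef} defined the Fukaya category of $M^0$ as a localization of the Fukaya category of the smooth fiber. Jeffs, Yao and Zhao \cite{JYZ} introduced the closed-string counterpart $\SH^*(M^0)$, and identified it with the cohomology of functions and balanced vector fields on a mirror curve. Their theorem assumes that $M^0$ is nodal and that its vanishing cycles are homologically independent, which means that $M^0$ is irreducible. This excludes every large complex structure limit of curves of genus at least two, as well as all singularities other than nodes. Here we prove the theorem without these assumptions.

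The Floer groups of the surface diffeomorphisms that arise are known \cite{Gau,CC}. Yao and Zhao \cite{YZ} computed the products for powers of a Dehn twist. They note that their method applies to several non-parallel twists if each complementary component has genus at least two or meets the boundary. The sequel \cite{JYZ2} to \cite{JYZ} proves splitting formulas for Dehn twists in higher-dimensional Liouville domains. Closed-string mirror symmetry for smooth punctured curves is studied in \cite{HJL,CHJL}, and the Floer ring of a Calabi--Yau degeneration in \cite{BH,Kru}. Our answer at a non-nodal point is similar in spirit to the descriptions of Rabinowitz Fukaya categories as quotients of wrapped Fukaya categories \cite{GGV,LU}.

In \S\ref{sec:B} we write the $B$-model as a fiber product of elementary rings. In \S\ref{sec:LF} we pass to a power of the monodromy which is a product of disjoint Dehn twists, and prove a discrete maximum principle for the gradings of its fixed points. In \S\ref{sec:product} we show that the Floer ring of any such product is the same fiber product. In \S\ref{sec:seidel} we use the maximum principle to compute the corresponding power of the Seidel class, and in \S\ref{sec:A} we take the direct limit.

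\subsection{Statement of results}

By a \emph{degeneration} we mean a proper flat holomorphic map $f:X\to\DD$ with connected fibers, from a normal Gorenstein surface (for example a smooth one) to a disk, whose only singular fiber is $M^0=f^{-1}(0)$. This fiber may be reducible or non-reduced. We allow punctures, obtained by removing finitely many disjoint sections along which $f$ is a submersion. We always assume that the smooth fiber $\Sigma$ has $\chi(\Sigma)<0$. The degeneration is \emph{minimal} if the dualizing sheaf has non-negative degree on every compact component of $M^0$. For smooth $X$, this says that $M^0$ contains no $(-1)$-curve.

A \emph{Morsification} is a flat deformation $f_\epsilon:X_\epsilon\to\DD$ of $f$ which, for small $\epsilon\ne0$, is a Lefschetz fibration with at most one critical point in each fiber. If $M^0$ is a reduced local complete intersection, then every smoothing of $M^0$ has normal Gorenstein total space and has a Morsification. Indeed, the versal deformation of $M^0$ has a smooth base and a reduced discriminant whose general point represents a curve with one node (see \cite{Loo}), and one perturbs the classifying disk to be transverse to the discriminant.

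\begin{definition}[\cite{JYZ}]
Let $\phi$ be the monodromy, and let $S\in\HF^0(\phi)$ be the \textbf{Seidel class}, which counts holomorphic sections of the Morsification. The \textbf{symplectic cohomology} of $M^0$ is
\[
\SH^*(M^0)=\varinjlim_d\HF^*(\Sigma,\phi^d).
\]
The connecting maps are multiplication by $S$, and the product is induced by the pair-of-pants product.
\end{definition}

We next recall the mirror $Z(V)$ of a surface $V$ of negative Euler characteristic with a pants decomposition. Take a copy of $\PP^1$ for each interior curve of the decomposition, with the points $z=0$ and $z=\infty$ assigned to its two sides. Take a copy of $\mathbb A^1$ for each boundary circle, with $z=0$ assigned to its one side. For each pair of pants, identify its three points so as to form a triple point isomorphic to the coordinate axes in $\mathbb A^3$. We also put $Z(V)=\mathbb G_m$ for an annulus and $Z(V)=\emptyset$ for a disk, and extend to disjoint unions.

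A vector field $g(z)z\partial_z$ has rotation number $g(0)$ at $0$ and $-g(\infty)$ at $\infty$. As in \cite{JYZ}, the sheaf $\tilde T$ of \emph{balanced vector fields} consists of the vector fields of this form whose three rotation numbers add up to zero at each triple point. We write
\[
\cP=\cO\oplus\tilde T
\]
for the sheaf of algebras in which $\tilde T$ is odd and has square zero. Its cohomology is the $B$-model invariant of \cite{JYZ}; see \cite[\S2.1]{JYZ} for the relation with matrix factorizations.

\begin{definition}
Let $M^\circ\subset M^0$ be the open set where the scheme $M^0$ is smooth or has an ordinary node, and let $\Sigma^\circ$ be the surface obtained by smoothing the nodes of $M^\circ$. On its components of negative Euler characteristic, choose a pants decomposition such that every vanishing cycle is isotopic to a curve of the decomposition or to a boundary circle. The \textbf{mirror} $Z^0$ of $M^0$ is obtained from $Z(\Sigma^\circ)$ by deleting the point $z=-1$ from every component whose curve is isotopic in $\Sigma^\circ$ to a vanishing cycle.
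\end{definition}

For an irreducible nodal curve this is the mirror of \cite{JYZ}. Our main result is:

\begin{theorem}[\textbf{Closed-string mirror symmetry for singular curves}]\label{thm:main}
For every minimal degeneration, every Morsification of it, and every commutative coefficient ring, there is an isomorphism of $\ZZ/2$-graded algebras
\[
\SH^*(M^0)\cong H^*(Z^0,\cO\oplus\tilde T).
\]
In particular, this holds for every minimal smoothing of a singular reduced local complete intersection curve, with or without punctures.
\end{theorem}

The dictionary between the two sides is as follows.
\begin{center}
\begin{tabular}{l|l}
\toprule
$A$-\textbf{side} & $B$-\textbf{side}\\
\midrule
pair of pants in $\Sigma^\circ$ & triple point\\
node, separating or not & deletion of a smooth point\\
puncture & non-compact end\\
reduced branch at a non-nodal singular point & non-compact end\\
multiple component & no contribution\\
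\bottomrule
\end{tabular}
\end{center}

\begin{corollary}\label{cor:main}
In the situation of Theorem \ref{thm:main}:
\begin{enumerate}
\item The algebra $\SH^*(M^0)$ depends only on $M^\circ$. In particular, it is independent of the smoothing and of the Morsification.
\item If $M^0$ has no nodes, then $\SH^*(M^0)$ is the ordinary symplectic cohomology of the smooth locus of $M^0$.
\item $\SH^*(M^0)=0$ if and only if every connected component of $M^\circ$ is an affine line.
\end{enumerate}
\end{corollary}

\subsection{Homogeneous coordinate rings}

Let $\cC$ be any finite set of disjoint circles in the interior of $\Sigma$. They may be separating, parallel or contractible. Let $\psi$ be the product of the right-handed Dehn twists along them. We call a circle \emph{essential} if it is not contractible, so boundary circles are essential. Choose a pants decomposition of $\Sigma$ whose curves, together with $\partial\Sigma$, include all essential circles of $\cC$ up to isotopy, and put $Z=Z(\Sigma)$. For an isotopy class $e$ of these curves, let $Z_e$ be the corresponding component and $m_e$ the number of circles of $\cC$ in the class. Let $\cL$ be the line bundle of the divisor which has multiplicity $m_e$ at $-1\in Z_e$.

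\begin{theorem}[\textbf{Homogeneous coordinate rings}]\label{thm:homog}
If $\cC$ contains an essential circle or $\partial\Sigma\ne\emptyset$, there is an isomorphism of algebras
\[
\bigoplus_{d\ge1}\HF^*(\Sigma,\psi^d)\cong\bigoplus_{d\ge1}H^*(Z,\cP\otimes\cL^{\otimes d})
\]
preserving $d$ and the $\ZZ/2$-grading.
\end{theorem}

A power $\phi^\ell$ of any monodromy has the form $\psi$. We prove Theorem \ref{thm:main} by finding the section of $\cL$ that corresponds to $S^\ell$ and checking that its non-vanishing locus is $Z^0$.

\subsection*{Notation and Conventions}

Coefficients lie in a non-zero commutative ring $\Bbbk$, and the mirrors are schemes over $\Bbbk$. Floer complexes are defined with orientation lines. We regard a punctured curve as a compact surface with boundary. Coordinates $(x,y)$ on an annulus always have $y\in\RR/\ZZ$ and area form $dx\wedge dy$, and the Hamiltonian vector field of $h(x)$ is $h'(x)\partial_y$.

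\section{$B$-model calculation}\label{sec:B}

Let $\cC$ be as in Theorem \ref{thm:homog}. From now on, $e$ runs over the isotopy classes of the essential circles of $\cC$ and of the boundary circles. Choose disjoint annuli $N_e$, called \emph{necks}, each containing all of these circles in the class $e$. Label the ends of each neck as left and right, with the right end on $\partial\Sigma$ if $e$ is a boundary class. The point $z=0$ of $Z_e$ will correspond to the left end. The complementary components $\Sigma_v$ are the \emph{vertex regions}. They have non-empty boundary and $\chi(\Sigma_v)<0$.

\begin{definition}
For $d\ge1$, let
\[
R^d\subset\prod_vH^*(\Sigma_v)\times\prod_eH^*(N_e)[z]
\]
consist of the tuples $(\alpha_v,g_e)$ satisfying the following conditions.
\begin{enumerate}
\item The constant term of $g_e$ is the restriction of the class $\alpha_v$ at the left end of $N_e$.
\item If $e$ is not a boundary class, then $\deg g_e\le dm_e$, and the coefficient of $z^{dm_e}$ is the restriction of the class $\alpha_v$ at the right end.
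\end{enumerate}
Componentwise multiplication defines products $R^d\otimes R^{d'}\to R^{d+d'}$.
\end{definition}

\begin{theorem}\label{thm:B}
There are isomorphisms $H^*(Z,\cP\otimes\cL^{\otimes d})\cong R^d$ for $d\geq1$, compatible with products. The even part is $H^0(Z,\cL^{\otimes d})$. An even tuple $(\alpha_v,g_e)$ corresponds to the rational function which is $g_e(z)/(1+z)^{dm_e}$ on $Z_e$, and is the constant $\alpha_v$ on the part of $Z$ coming from the interior of $\Sigma_v$.
\end{theorem}

\begin{proof}
Orient each curve $C$ of the decomposition, and each boundary circle, as the boundary of the side assigned to $z=0$. Identify $z\partial_z$ with the positive generator of $H^1(C)$. For a pair of pants $\Pi$, the map $H^*(\Pi)\to H^*(\partial\Pi)$ is injective. Its image consists of the constants in degree zero and of the triples with sum zero in degree one. A section of $\cP$ is therefore a collection of classes in $H^*(\Pi)$ at the triple points and of $H^*(C)$-valued functions on the components, which agree under restriction at the triple points.

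Define a sheaf $\cP_v$ in the same way, using only the pairs of pants and interior curves of $\Sigma_v$. This description gives a two-term resolution of $\cP_v$ by sums of skyscraper sheaves and copies of $\cO_{\PP^1}$. Hence $H^0(\cP_v)$ and $H^1(\cP_v)$ are the kernel and cokernel of the Mayer--Vietoris map
\[
\delta^*:\bigoplus_\Pi H^*(\Pi)\to\bigoplus_CH^*(C).
\]
We have $\ker\delta^0=\Bbbk$ and $\operatorname{coker}\delta^1=H^2(\Sigma_v)=0$. In particular $\ker\delta^1$ is projective, so the sequence
\[
0\to\operatorname{coker}\delta^0\to H^1(\Sigma_v)\to\ker\delta^1\to0
\]
splits. This gives an isomorphism $H^*(\cP_v)\cong H^*(\Sigma_v)$ compatible with restriction to boundary circles. It is multiplicative, because on both sides the even part is $\Bbbk$ and products of odd classes vanish.

Trivialize $\cL$ away from its divisor by the section $1$. The description of $\cP$ gives an exact sequence
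\[
0\to\cP\otimes\cL^{\otimes d}\to\bigoplus_v\cP_v\oplus\bigoplus_e\cL^{\otimes d}|_{Z_e}\otimes H^*(N_e)\to\bigoplus H^*(N_e)\to0,
\]
where the last term has one skyscraper summand for each end of a neck not on $\partial\Sigma$. The sheaf $\cL^{\otimes d}|_{Z_e}$ has no higher cohomology. Its sections are the functions $g(z)/(1+z)^{dm_e}$, where $\deg g\le dm_e$ if $Z_e=\PP^1$. Their values at $0$ and $\infty$ are the coefficients of $1$ and $z^{dm_e}$ in $g$. Since $dm_e\ge1$ when $Z_e=\PP^1$, the last map is surjective on global sections. The long exact sequence identifies $H^*(\cP\otimes\cL^{\otimes d})$ with $R^d$. The identification is multiplicative because it is given by restriction maps.
\end{proof}

\section{Lefschetz fibrations and framings}\label{sec:LF}

\subsection{Section-counting maps}\label{sec:TQFT}

Let $\phi$ be an area-preserving diffeomorphism of $\Sigma$ which is the identity near the boundary, and put
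\[
Y_\phi=(\RR\times\Sigma)/\big((t,p)\sim(t+1,\phi(p))\big).
\]
The area form induces a closed form $\omega_\phi$ on $Y_\phi$. Write $c_1$ for the Chern class of the vertical tangent bundle. We call $\phi$ \emph{monotone} if $[\omega_\phi]=-c_1$ in real cohomology, after rescaling the area form. Every mapping class has a monotone representative, since the difference of the two classes can be cancelled by a flux, and powers of a monotone map are monotone; see \cite{Sei02}. We always use such representatives.

The complex $\CF^*(\phi)$ is generated by the Hamiltonian orbits with $\gamma(t+1)=\phi(\gamma(t))$. Near $\partial\Sigma$ the Hamiltonian has a positive non-integer slope $\lambda$, and $\HF^*(\phi)$ is the direct limit of the cohomology groups as $\lambda\to\infty$.

Let $E\to B$ be a Lefschetz fibration over a sphere with one negative end (the output) and any number of positive ends (the inputs). Suppose that $E$ is trivialized near the boundary of the fibers and identified with cylinders on monotone mapping tori over the ends. Suppose also that each fiber has at most one critical point and that no vanishing cycle is contractible. We count sections for an almost complex structure which makes the projection holomorphic, is integrable near the critical points, is given by the Floer data at the ends, and satisfies the usual maximum principle at the boundary.

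No Novikov parameter is needed, for the following reason. The class $-c_1$ is positive on each closed component of each fiber. By the Thurston--Gompf construction \cite[Theorem 3.1]{Gom}, it is represented by a closed form which is positive on the fibers. Over each end this form differs from that of the Floer data by an exact form. Cutting off a primitive in the base direction makes the two agree and preserves positivity on the fibers. Thus the index of a section with given asymptotes bounds its energy. Moreover, no fiber contains a sphere.

The standard theory \cite{Sei97,Sei08} therefore gives a map from the tensor product of the input groups to the output group. It depends only on the smooth fibration with its identifications, and is compatible with gluing. In particular, $\HF^*(\phi)$ is independent of the monotone representative. Products come from pulling back $Y_\phi$ along maps $B\to S^1$ with the appropriate degrees on the ends. The Seidel class comes from $B=\CC$; in that case $t$ runs clockwise and $\phi$ is a product of right-handed twists. All of this also applies when $\Sigma$ is replaced by any surface with non-empty boundary.

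\subsection{Multitwists and framings}\label{sec:model}

We fix a model for $\psi$. Choose disjoint annuli $[0,1]\times S^1$: a \emph{twist annulus} around each circle of $\cC$, and an \emph{end annulus} along each boundary circle. The closures of the remaining components are the \emph{pieces}. The map $\psi$ is the identity outside the twist annuli, and on each of them
\[
\psi(x,y)=(x,y-\rho(x)),
\]
where $\rho$ increases from $0$ to $1$, is constant near the ends, and has $\rho(\frac12)=\frac12$.

This model is monotone. If $c\in H_1(\Sigma;\RR)$ is invariant, then $0=c\cdot(\psi_*c-c)=\pm\sum_{C\in\cC}(c\cdot C)^2$, so $c$ is represented by a cycle in the pieces. Hence $H_2(Y_\psi;\RR)$ is spanned by the tori swept out by loops in the pieces, together with the fiber if it is closed. Both $\omega_\psi$ and $c_1$ vanish on these tori.

Inside each piece, choose disjoint closed \emph{collars} of its boundary circles. We now make the necks and vertex regions precise. For each class $e$, take the smallest annulus containing all twist annuli and end annuli in that class. The vertex regions $\Sigma_v$ are the closures of the components of the complement of these annuli. The neck $N_e$ is the annulus for $e$ together with the adjacent collars, so necks and vertex regions overlap in collars.

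A \emph{framing} is a continuous non-vanishing vertical vector field $\xi$ on the complement in $Y_\psi$ of finitely many loops $S^1\times\{q\}$, with each $q$ in the interior of a piece. For a subsurface $V$, let $\iota_\xi(V)$ be the sum of the indices of $\xi$ at the points $q\in V$. For a piece $P$, let $a_\xi(P)$ be the winding number of $\xi$ along $S^1\times\{p\}$, for a general point $p\in P$.

\begin{lemma}\label{lem:jump}
Let $V\subset\Sigma$ be a compact subsurface, each of whose boundary circles is a circle $\{x=\mathrm{const}\}$ in a twist annulus. For each boundary circle, take the change in $a_\xi$ on crossing that twist annulus in the outward direction. The sum of these changes is $\iota_\xi(V)-\chi(V)$.
\end{lemma}

\begin{proof}
The part of $Y_\psi$ swept out by a twist annulus has global coordinates $(t,x,y+t\rho(x))$. A constant loop at $x=1$ is therefore homologous to a constant loop at $x=0$ plus the $y$-circle. So the change in $a_\xi$ from $x=0$ to $x=1$ is the winding number of $\xi$ relative to $\partial_y$ along the $y$-circle. The sum in the statement is thus the total winding number of $\xi$ relative to the tangent of $\partial V$. By the Poincar\'e--Hopf theorem, this is $\iota_\xi(V)-\chi(V)$.
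\end{proof}

\subsection{The Lefschetz fibration of a degeneration}\label{sec:degeneration}

Let $f$ be a minimal degeneration, with $M^0=\sum\nu_iM_i$. Call a point \emph{special} if $X$ or the reduced curve underlying $M^0$ is singular there. Let $F_p\subset\Sigma$ be the Milnor fiber at a special point $p$. The rest of $\Sigma$ consists of cyclic covers, of degree $\nu_i$, of the curves $M_i$ with disks removed. The monodromy acts on these by deck transformations.

Resolve the special points so that the fiber has normal crossings, and let $\ell$ be a common multiple of all the multiplicities in the resolution. We use A'Campo's description of the monodromy \cite{AC} (see also \cite{PS}). Over a crossing of components of multiplicities $\nu,\nu'$ lie $\gcd(\nu,\nu')$ annuli. Up to an isotopy supported in the $F_p$, the map $\phi^\ell$ is the product of $\ell/\operatorname{lcm}(\nu,\nu')$ right-handed twists in each of these annuli.

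Perform the twists along disjoint circles, discard the circles which bound disks inside some $F_p$, and call the remaining set $\cC$. Then $\phi^\ell$ is isotopic to $\psi$. In a component of $F_p$ other than a disk, every boundary circle is parallel to a circle of $\cC$. We call a piece \emph{inner} if it lies in some $F_p$, and \emph{outer} otherwise. Inner pieces have $\chi\le0$. Each outer piece belongs to one component $M_i$, and we call $\nu_i$ its multiplicity.

Let $k_i\ge0$ be the degree of the dualizing sheaf $\omega_f$ on $M_i$ if $M_i$ is compact, and put $k_i=0$ otherwise. Choose a holomorphic disk $\Delta_i$ transverse to $M_i$ at a general point. We take it to be a fiber of the tubular neighborhood used to describe the monodromy. After shrinking $\DD$, the surface $X$ retracts onto $M^0$, so the line bundle $\omega_f^{-1}(\sum k_i\Delta_i)$ is topologically trivial. Choose a continuous non-vanishing section $\xi$. Where $f$ is a submersion, $\xi$ is a vertical vector field with no zeros and with a pole of order $k_i$ along $\Delta_i$.

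Now let $E=X_\epsilon$ be a Morsification, with $\epsilon$ small. The disks $\Delta_i$, the section $\xi$ and the boundary fibration $Y_\phi$ persist under the deformation. So does the product structure over a neighborhood of the outer pieces of multiplicity one, in which we take the corresponding $\Delta_i$ to be constant sections. The dualizing sheaf has degree $\sum k_i\,\Delta_i\cdot C\ge0$ on each compact curve $C\subset E$. Hence no fiber contains a $(-1)$-sphere, no vanishing cycle is contractible, and \S\ref{sec:TQFT} applies.

Glue $\ell$ copies of $E$ to the inputs of the bundle which defines the $\ell$-fold product. The result is a Lefschetz fibration $E'\to\CC$ with end $Y_{\phi^\ell}\cong Y_\psi$, and its Seidel class is $S^\ell$. Since that bundle is pulled back from $Y_\phi$, the disks $\Delta_i$ extend to multisections $\Delta_i'\subset E'$ which end on constant loops, and $\xi$ extends with poles along them. The product structure extends as well. At the end of $E'$ we obtain a framing $\xi$ of $Y_\psi$ with $\iota_\xi\le0$ everywhere. Write $a=a_\xi$.

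The numbers $a(P)$ are the shifts in the gradings of fixed points, which McLean \cite{McL} expressed through discrepancies. We need only their signs.

\begin{proposition}\label{prop:max}
We have $a(P)\le0$ for every piece $P$. Equality holds exactly for the outer pieces of multiplicity one and the inner pieces at nodes of $M^0$.
\end{proposition}

\begin{proof}
Near a general point of $M_i$, choose coordinates in which $f=\zeta_2^{\nu_i}$. Then $\xi$ is a non-vanishing multiple of $\zeta_2^{\nu_i-1}\partial_{\zeta_1}$. Along a constant loop of $Y_\psi$, the coordinate $\zeta_2$ turns clockwise $\ell/\nu_i$ times. So an outer piece of multiplicity $\nu_i$ has
\[
a=-\ell(\nu_i-1)/\nu_i.
\]
For an inner piece $P$, Lemma \ref{lem:jump} gives
\begin{equation}\label{eq:subharmonic}
\sum_Q\big(a(Q)-a(P)\big)=-\chi(P)\ge0,
\end{equation}
where $Q$ runs over the neighbors of $P$, one for each boundary circle. The maximum of $a$ is therefore attained on an outer piece, and $a\le0$.

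Suppose that $a=0$ on an inner piece in a component $F$ of $F_p$. The inner pieces of $F$ are connected to one another through twist annuli. By \eqref{eq:subharmonic}, all of them are annuli, and $a=0$ on them and on the adjacent outer pieces. Thus $F$ is an annulus adjacent only to outer pieces of multiplicity one.

Consider any component $F$ of $F_p$ adjacent only to outer pieces of multiplicity one. It is preserved by $\phi$. Since $X$ is normal, $\phi$ permutes the components of $F_p$ transitively, so $F=F_p$ and $M^0$ is reduced at $p$. By \cite{BG}, $\chi(F)=b-2\delta$, where $b$ is the number of branches and $\delta\ge b-1$ is the delta invariant. As $M^0$ is singular at $p$, it follows that $F$ is never a disk, and is an annulus only if $p$ is a node. Conversely, at a node \eqref{eq:subharmonic} says that $a$ is linear along a chain of annuli. It vanishes at both ends, and hence throughout.
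\end{proof}

The pieces with $a=0$, the twist annuli joining two such pieces, and the end annuli together form a copy of $\Sigma^\circ$ in $\Sigma$. Let $\Sigma^+$ be the union of the components of $\Sigma^\circ$ which are not disks.

\begin{proposition}\label{prop:position}
The subsurface $\Sigma^+$ has the following properties.
\begin{enumerate}
\item A piece of $\Sigma^\circ$ is either a disk forming a whole component of $\Sigma^\circ$, or has only essential boundary circles.
\item Each vertex region is either a piece of $\Sigma^+$ or is disjoint from $\Sigma^+$. Each intersection $U_e=N_e\cap\Sigma^+$ is either empty or an annulus.
\item Let $P$ be a piece of $\Sigma^+$ which has $\chi(P)<0$ or has a neighbor outside $\Sigma^+$. Then $P$ is an outer piece of some component $M_i$ with $\nu_i=1$. Moreover, either $P$ is adjacent to an end annulus or $k_i>0$.
\end{enumerate}
\end{proposition}

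\begin{proof}
(1) If a circle of $\cC$ bounds a disk, then by Lemma \ref{lem:jump} the function $a$ drops by at least one on leaving the disk. So the piece just outside has $a<0$. Now let $P$ have $a(P)=0$ and a contractible boundary circle. It must lie inside the disk bounded by that circle. Any other boundary circle of $P$ would bound a disk with $P$ just outside, so $P$ is a disk. Its one neighbor has $a<0$.

(2) By (1), each piece of $\Sigma^+$ is a vertex region or an essential annulus in a neck. This proves the first claim, and shows that $U_e$ is a union of essential annuli. If there were two of them, the gap between consecutive ones would be an annulus $V$ such that $a$ increases on leaving $V$ through either side. This contradicts Lemma \ref{lem:jump}, because $\iota_\xi(V)-\chi(V)\le0$.

(3) Inner pieces at nodes are annuli with both neighbors in $\Sigma^+$, so $P$ is outer. If it is not adjacent to an end annulus, Lemma \ref{lem:jump} gives $k_i=-\chi(P)-\sum_Qa(Q)$. All terms on the right are non-negative, and at least one is positive.
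\end{proof}

\section{The product on fixed point Floer cohomology}\label{sec:product}

In this section we prove Theorem \ref{thm:homog}. The strategy of controlling wrapping numbers by the index and then confining curves is that of \cite{YZ}, and the decomposition into overlapping regions is analogous to that of \cite{JYZ2}. We do not exclude curves with non-zero wrapping number. Instead we show that they raise a filtration and so do not contribute in cohomology. This is why no hypothesis on the genus of the vertex regions is needed.

\subsection{Floer data and confinement}

The boundary circles of the collars are called \emph{walls}. Choose a function $H$ on $\Sigma$ with the following properties.
\begin{itemize}
\item It is Morse on each piece and zero on the boundary of each piece.
\item Near each wall it equals $x+\mathrm{const}$, in coordinates with $x$ increasing out of the collar.
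\item On each twist annulus it depends only on $x$. Its derivative decreases from $1$ to $-1$ and vanishes only at $x=\frac12$.
\end{itemize}
To define $\CF^*(\psi^d)$, use the Hamiltonian $wH$ outside the end annuli, and let the slope increase from $w$ to $\lambda$ on the end annuli. The \emph{weight} $w\in(0,\frac12)$ is taken so small that the only orbits in the pieces are the critical points of $H$, with their Morse indices as local degrees. We perturb inside the twist and end annuli to make the other orbits non-degenerate. If $d=1$ and $\lambda=w$ there are no other orbits, since $0<\rho+wH'<1$ on the twist annuli.

Consider a fibration over $B$ with input weights $w_i$ and output weight $w_0\ge\sum_{i\ge1}w_i$. Choose a one-form $\beta$ on $B$ with $d\beta\le0$ which equals $w_i\,dt$ on the $i$-th end. We say that the data are \emph{standard near a wall} $W$ if the fibration is a product there, and the equation for sections says that $dx+i(dy-\beta)$ is complex linear. The \emph{wrapping number} $\eta_W$ of a section is its local degree near $W$, as a map to $\Sigma$. If the fibration is a product over a neighborhood of a piece $P$, the local degree is constant on $P$, because the orbits in $P$ are points. We then denote it by $\eta_P$.

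Near its output, every section stays away from the walls. Transversality can therefore be achieved by perturbing the data away from the walls, allowing as usual perturbations which decay rapidly on the ends.

A \emph{region} is a subsurface $U$ bounded by walls and by components of $\partial\Sigma$, such that $H$ increases outwards along these walls. Collars, necks and vertex regions are all regions. The next lemma is a version of the local energy inequality of \cite{HS,YZ} and of the integrated maximum principle \cite[Lemma 7.2]{AS}.

\begin{lemma}\label{lem:confine}
Suppose that the data are standard near the walls bounding a region $U$, and let $u$ be a holomorphic section. Then $\sum_{W\subset\partial U}\eta_W\ge-w_0$. If the output of $u$ lies in $U$ and all these $\eta_W$ vanish, then $u$ is contained in $U$.
\end{lemma}

\begin{proof}
Move the walls slightly inwards so that $u$ is transverse to them. Put $B_U=u^{-1}(U)$ and $\Gamma=\partial B_U$. If $n$ is the outward normal along $\Gamma$, then $jn$ is positively tangent to $\Gamma$, and $(dy-\beta)(jn)=dx(n)>0$. Hence
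\[
\sum_W\eta_W=\int_\Gamma dy\ge\int_\Gamma\beta,
\]
with strict inequality unless $\Gamma$ is empty. Put $\varepsilon=0$ if the output lies in $U$, and $\varepsilon=1$ otherwise. Stokes' theorem on $B\setminus B_U$ gives
\[
\int_\Gamma\beta=-\int_{B\setminus B_U}d\beta+\sum_{\text{inputs outside }U}w_i-\varepsilon w_0\ge-\varepsilon w_0.
\]
This proves the inequality. Under the second hypothesis $\Gamma$ must be empty, so $B_U=B$.
\end{proof}

Suppose the fibration is a product over a neighborhood of a piece $P$, with standard data near its walls. Applying the lemma to a collar of $P$ gives $2\eta_P\ge-w_0>-1$. Thus
\begin{equation}\label{eq:positive}
\eta_P\ge0.
\end{equation}

\subsection{Gradings and local computations}

The product of the twists along contractible circles is the time-one map of a Hamiltonian isotopy supported in the disks which they bound, including their twist annuli. This isotopy commutes with the essential twists. It identifies $Y_\psi$ with the mapping torus of the product of the essential twists; we refer to this as \emph{undoing} the contractible twists. Let $P_v$ be the unique piece of $\Sigma_v$ outside these disks.

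By Moser's theorem, each neck has global coordinates $(x,y)$, with $x$ increasing from left to right, which agree up to sign and translation with the chosen ones on the essential twist annuli, on the end annulus, and near the essential walls. Extend $\partial_y$ from the necks to a vector field on $\Sigma$ with just one zero in each $\Sigma_v$, located at a non-critical point of $H$ in $P_v$. This zero has index $\chi(\Sigma_v)$. The vector field is invariant under the essential twists, so after undoing the others it defines a framing $\xi_0$ of $Y_\psi$.

Pull $\xi_0$ back to $Y_{\psi^d}$ and to the bundles defining products. Let $|\gamma|\in\ZZ$ be the Conley--Zehnder degree of an orbit in this framing, normalized to be the Morse index for critical points in $P_v$. For differentials, continuation maps and products we use data which are standard near all walls. The relative Chern number of a section $u$ is the signed number of zeros of $\xi_0$ along it. So if $u$ has inputs $\gamma_i$ and output $\gamma_0$, then
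\begin{equation}\label{eq:index}
\ind(u)=|\gamma_0|-\sum_{i\ge1}|\gamma_i|+2\sum_v\chi(\Sigma_v)\,\eta_{P_v}.
\end{equation}

For a region $U$, let $\CF^*(U,\psi^d)$ be the Floer complex of $\psi^d|_U$, formed from the orbits and sections contained in $U$. On any Floer complex, let $r_U$ be the projection which discards the generators outside $U$.

\begin{lemma}\label{lem:local}
There are the following isomorphisms, which preserve degrees and are compatible with products and continuation maps.
\begin{enumerate}
\item $\HF^*(\Sigma_v,\psi^d)\cong H^*(\Sigma_v)$. For a collar $A$ of $\partial\Sigma_v$, the projection $r_A$ is a chain map and induces the restriction to $H^*(A)$.
\item Let $U\subset N_e$ be a region which is an essential annulus containing $m$ essential circles of $\cC$. Then
\[
\HF^*(U,\psi^d)\cong\bigoplus_{k=0}^{dm}z^kH^*(U),\qquad|z|=0.
\]
If $U$ reaches $\partial\Sigma$, then at slope $\lambda$ the upper limit is $dm+\lfloor\lambda\rfloor$. For an essential collar $A\subset U$ with $j$ of the $m$ circles to its left, $r_A$ is a chain map and extracts the coefficient of $z^{dj}$.
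\end{enumerate}
\end{lemma}

\begin{proof}
We use the PSS map from the cohomology of a Liouville domain to its Hamiltonian Floer cohomology at positive boundary slope. It counts planes with a marked point on a locally finite cycle, and is compatible with units, products and continuation maps \cite{PSS,Rit}. For a surface with boundary other than a disk, it is an isomorphism onto the summand of contractible orbits, because the Hamiltonian can be chosen so that these orbits are the critical points of a small Morse function.

After undoing the contractible twists, $\CF^*(\Sigma_v,\psi^d)$ is a Hamiltonian Floer complex with boundary slope $w<1$. Its cohomology is therefore $H^*(\Sigma_v)$.

On $U$, first undo the contractible twists, and then write the essential ones as the flow of a function of $x$. We obtain a Hamiltonian Floer complex with slope $-w$ at the left end, and $dm+w$ or $dm+\lambda$ at the right end. It splits according to the winding number $k$ of the orbits. The substitution $y\mapsto y-kt$, an instance of the action of Hamiltonian loops \cite{Sei97b}, identifies the $k$-th summand with the contractible summand for a Hamiltonian with both slopes lowered by $k$. If $k$ is in the stated range, this Hamiltonian increases outwards at both ends. The PSS map then identifies the summand with $H^*(U)$, and we denote it by $z^kH^*(U)$. For other $k$ the two slopes have the same sign. A Hamiltonian with such slopes can be chosen without contractible orbits, so the summand vanishes.

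To multiply the summands $k$ and $k'$, substitute $y\mapsto y-\sigma$, where $\sigma:B\to S^1$ equals $kt$, $k't$ and $(k+k')t$ on the three ends. This identifies the moduli spaces, with their linearized operators and orientations, with those for the product of contractible summands. That product is the cup product. Continuation maps are treated in the same way. The substitutions preserve $\partial_y$, and hence preserve degrees.

It remains to consider $r_A$. In case (2), the orbits in $A$ have winding number $dj$, and we make the substitution with $k=dj$. In both cases the trivialization near $A$ is now the original one. Consider a Floer cylinder or a PSS plane with output in $A$. Its asymptotes are contractible and avoid the two walls of $A$. Since these walls are essential, the asymptotes can be capped off in their complement. This gives a map from a sphere to a surface with boundary, which has degree zero. So both wrapping numbers vanish, and the curve lies in $A$ by Lemma \ref{lem:confine}. Thus $r_A$ is a chain map, and it takes the PSS class of a cycle to the PSS class of its intersection with $A$.
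\end{proof}

\subsection{The ring of a positive multitwist}

\begin{theorem}\label{thm:A}
Under the hypothesis of Theorem \ref{thm:homog}, there are isomorphisms $\HF^*(\Sigma,\psi^d)\cong R^d$ for $d\ge1$, compatible with products.
\end{theorem}

\begin{proof}
First fix a finite slope $\lambda$, so that there are finitely many generators. Recall that $\chi(\Sigma_v)<0$. By \eqref{eq:positive} and \eqref{eq:index}, the differential has the form
\[
\partial=\partial_1+\partial_3+\cdots,
\]
where $\partial_k$ raises the degree by $k$, and $\partial_1$ counts the cylinders with all $\eta_{P_v}=0$. In particular $\partial_1^2=0$. Likewise, products and continuation maps never lower the degree, and their degree-preserving parts count the sections with all $\eta_{P_v}=0$.

Let $U$ be a vertex region or a neck. Its boundary walls lie in the pieces $P_v$. By Lemma \ref{lem:confine}, a section with all $\eta_{P_v}=0$ and with output in $U$ is contained in $U$. Conversely, a section contained in $U$ misses a point of each $P_v$, and so has all $\eta_{P_v}=0$. Hence $r_U$ intertwines $\partial_1$ with the differential of $\CF^*(U,\psi^d)$. It also intertwines the degree-preserving parts of products and continuation maps with the corresponding operations in $U$.

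Every generator lies in a vertex region or a neck, and these overlap in the collars $A$ of the boundaries $\partial\Sigma_v$. We obtain an exact sequence of complexes
\[
0\to(\CF^*(\psi^d),\partial_1)\to\bigoplus_v\CF^*(\Sigma_v,\psi^d)\oplus\bigoplus_e\CF^*(N_e,\psi^d)\to\bigoplus_A\CF^*(A,\psi^d)\to0,
\]
in which the last map is the difference of the two projections. By Lemma \ref{lem:local}, on the cohomology of a neck this map extracts the coefficient of $1$ and, for an interior neck, also that of $z^{dm_e}$. So it is surjective on cohomology. It follows that the cohomology of $\partial_1$ is $R^d$, with the additional bound $\deg g_e\le dm_e+\lfloor\lambda\rfloor$ for boundary classes.

This cohomology lies in degrees $0$ and $1$. The remaining differentials in the spectral sequence of the degree filtration raise the degree by at least three, so they vanish. There is only one non-zero graded piece in each parity. The Floer cohomology is therefore canonically equal to the cohomology of $\partial_1$, and products and continuation maps are induced by their degree-preserving parts. By Lemma \ref{lem:local}, products are then componentwise multiplication, and continuation maps which increase $w$ or $\lambda$ are the evident inclusions. Letting $\lambda\to\infty$ proves the theorem.
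\end{proof}

Theorem \ref{thm:homog} follows from Theorems \ref{thm:B} and \ref{thm:A}.

\section{Computation of the Seidel class}\label{sec:seidel}

We return to the degeneration and use the notation of \S\ref{sec:degeneration}. If $U_e=N_e\cap\Sigma^+$ is non-empty, let $n_e$ be the number of circles of $\cC$ in $U_e$. Let $j_e$ be the number of essential circles of $\cC$ in $N_e$ to the left of $U_e$.

\begin{theorem}\label{thm:seidel}
Suppose that $\cC$ contains an essential circle or $\partial\Sigma\ne\emptyset$. Then $S^\ell\in\HF^*(\psi)\cong R^1$ is the tuple
\[
\alpha_v=\begin{cases}1&\text{if }\Sigma_v\subset\Sigma^+,\\0&\text{otherwise,}\end{cases}
\qquad
g_e=\begin{cases}z^{j_e}(1+z)^{n_e}&\text{if }U_e\ne\emptyset,\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

We compute $S^\ell$ by counting sections of $E'$ at slope $\lambda=w$, so that the generators are the critical points of $H$ in the pieces. Choose $H$ to have a local maximum at every point where a multisection $\Delta_i'$ ends. Choose data which are standard near all walls in the outer pieces of multiplicity one.

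We also require $\Delta_i'$ to be holomorphic whenever $\nu_i\ge2$. Near its branch points we use the complex structure of $X_\epsilon$. Elsewhere it is transverse to the fibers, and we make it horizontal. Over the end this is consistent with the Floer data, since $\Delta_i'$ consists there of constant cylinders at critical points. In each copy of $E$, the disk $\Delta_i$ is connected and has degree $\nu_i\ge2$, so $\Delta_i'$ contains no section. A holomorphic section therefore meets it in isolated points, and transversality can be achieved by perturbing away from it.

\subsection{The index estimate}

\begin{proposition}\label{prop:index}
Every generator $\gamma$ has $|\gamma|\ge0$. Let $u$ be a holomorphic section of $E'$ of index zero, whose output $\gamma$ has $|\gamma|=0$. Then $\gamma\in\Sigma^+$, and $\eta_P=0$ for every piece $P$ as in Proposition \ref{prop:position}(3).
\end{proposition}

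\begin{proof}
Let $\gamma$ be a critical point of Morse index $\mu$ in a piece $Q$. Its degree in the framing $\xi_0$ is $|\gamma|=\mu+2a_{\xi_0}(Q)$. The function $a_{\xi_0}$ vanishes outside the disks bounded by circles of $\cC$. By Lemma \ref{lem:jump}, it increases by one each time we enter such a disk. So $|\gamma|\ge0$, with equality only for a local minimum outside all of these disks.

Such a point is not an end of any $\Delta_i'$, so we may compute the index of $u$ using $\xi$. The degree of $\gamma$ in this framing is $2a(Q)$, and hence
\begin{equation}\label{eq:seidelindex}
0=\ind(u)=2a(Q)-2\sum_ik_i\,(u\cdot\Delta_i').
\end{equation}
If $\nu_i\ge2$, then $u\cdot\Delta_i'\ge0$ by positivity of intersections. If $\nu_i=1$, then $u\cdot\Delta_i'$ is the wrapping number over the corresponding outer piece, and is non-negative by \eqref{eq:positive}. Also $k_i\ge0$, and $a(Q)\le0$ by Proposition \ref{prop:max}. Every term of \eqref{eq:seidelindex} must therefore vanish.

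Thus $Q\subset\Sigma^\circ$. Since $Q$ is not a disk, it lies in $\Sigma^+$. Let $P$ be as in Proposition \ref{prop:position}(3). If $k_i>0$, we have just shown that $\eta_P=0$. Otherwise $P$ is adjacent to an end annulus. That annulus contains no orbits and $u$ avoids $\partial\Sigma$, so again $\eta_P=0$.
\end{proof}

\subsection{The contribution of the nodes}

For a single twist, the following count appears up to sign in \cite[\S6]{JYZ}.

\begin{lemma}\label{lem:annulus}
Consider a Lefschetz fibration over $\CC$ whose fiber is an annulus and whose $n$ vanishing cycles are all isotopic to the core. In the notation of Lemma \ref{lem:local}, its Seidel class is $(1+z)^n$.
\end{lemma}

\begin{proof}
For $n=0$ this is the definition of the unit. For $n=1$, take the fiber to be two collars joined by a twist annulus, and take the fibration to be a product near the collars. The Seidel class is even, so it has the form $c_0+c_1z$. Sections avoid the boundary, and therefore have wrapping number zero over both collars. By Lemma \ref{lem:confine}, a section with output in a collar stays in that collar. The count of these sections is the unit of the collar, so Lemma \ref{lem:local} gives $c_0=c_1=1$. The fibration with $n$ critical points is obtained by gluing $n$ copies of this one to the bundle defining the $n$-fold product. This proves the general case.
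\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seidel}]
By Proposition \ref{prop:index}, the cocycle counting sections of $E'$ decomposes by degree as $\mathfrak s_0+\mathfrak s_2+\cdots$, and $\mathfrak s_0$ is supported in $\Sigma^+$. By the proof of Theorem \ref{thm:A}, we have $\alpha_v=[r_{\Sigma_v}\mathfrak s_0]$ and $g_e=[r_{N_e}\mathfrak s_0]$. These classes vanish for vertex regions and necks disjoint from $\Sigma^+$.

Let $U$ be a vertex region contained in $\Sigma^+$, or a non-empty $U_e$. It is a region, and each wall bounding it lies in a piece as in Proposition \ref{prop:position}(3). By Proposition \ref{prop:index} and Lemma \ref{lem:confine}, all sections contributing to $r_U\mathfrak s_0$ are contained in $U$. The even Floer cohomology of $U$ lies in degree zero, so $r_U\mathfrak s_0$ represents the Seidel class of the subfibration with fiber $U$.

For a vertex region this subfibration is trivial, and $\alpha_v=1$. For $U_e$, all critical points come from nodes of $M^0$, and their vanishing cycles are isotopic to the core. Comparing monodromies shows that there are $n_e$ of them. By Lemma \ref{lem:annulus},
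\[
[r_{U_e}\mathfrak s_0]=(1+z)^{n_e}.
\]
Finally, by Lemma \ref{lem:local}, the coefficient of $z^k$ in $g_e$ is $[r_A\mathfrak s_0]$, where $A\subset N_e$ is an essential collar with $k$ essential circles to its left. If $j_e\le k\le j_e+n_e$, we can choose $A\subset U_e$, and obtain the coefficient of $z^{k-j_e}$ in $(1+z)^{n_e}$. For other $k$ the collar is disjoint from $\Sigma^+$, and the coefficient is zero.
\end{proof}

\section{$A$-model computations of symplectic cohomology}\label{sec:A}

\subsection{The direct limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The multiples of $\ell$ are cofinal. So $\SH^*(M^0)$, with its product, is the direct limit of the groups $\HF^*(\psi^d)$ along multiplication by $S^\ell$.

Suppose first that $\cC$ contains an essential circle or $\partial\Sigma\ne\emptyset$. By Proposition \ref{prop:position}, the chosen pants decomposition of $\Sigma^\circ$ extends to a pants decomposition of $\Sigma$ with a curve in each neck. Let $s\in H^0(Z,\cL)$ correspond to $S^\ell$, and let $Z_s\subset Z$ be the open set where $s$ is invertible. On each affine open set, the direct limit of the sections of $\cP\otimes\cL^{\otimes d}$ along $s$ is the module of sections of $\cP$ over its intersection with $Z_s$. Applying this to a finite affine \v Cech cover and using Theorem \ref{thm:homog}, we obtain isomorphisms of algebras
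\[
\SH^*(M^0)\cong\varinjlim_dH^*(Z,\cP\otimes\cL^{\otimes d})\cong H^*(Z_s,\cP).
\]

We read off $Z_s$ from Theorem \ref{thm:seidel}. It contains the triple points and components coming from the interior of a vertex region exactly when that region lies in $\Sigma^+$. It meets $Z_e$ exactly when $U_e\ne\emptyset$. In that case $s|_{Z_e}$ is the section given by the polynomial $z^{j_e}(1+z)^{n_e}$, and its zeros are as follows.
\begin{itemize}
\item It vanishes at $0$ exactly when $j_e>0$, that is, when $U_e$ does not reach the vertex region on the left.
\item If $Z_e=\PP^1$, it vanishes at $\infty$ exactly when $j_e+n_e<m_e$, that is, when $U_e$ does not reach the vertex region on the right.
\item It vanishes at $-1$ exactly when $n_e>0$, that is, when $U_e$ contains the vanishing cycle of a node.
\end{itemize}
According as $U_e$ reaches a vertex region at two, one or none of its ends, its core is an interior curve of $\Sigma^\circ$, a boundary curve, or the core of an annular component. Removing the zeros at $0$ and $\infty$ leaves $\PP^1$, $\mathbb A^1$ or $\mathbb G_m$ respectively. Hence $Z_s=Z^0$.

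It remains to treat the case where $\Sigma$ is closed and all circles of $\cC$ are contractible. By Proposition \ref{prop:position}(1), a piece of $\Sigma^+$ would have no boundary, and $M^0$ would be smooth. So $\Sigma^+$ and $Z^0$ are empty. The map $\psi$ is Hamiltonian, and the PSS map identifies each $\HF^*(\psi^d)$ with $H^*(\Sigma)$, compatibly with products. Define $\xi_0$ using the single vertex region $\Sigma$. Then $|\gamma|$ is the usual grading, because the orbits have capping disks which avoid the zero of $\xi_0$. The proof of Proposition \ref{prop:index} applies unchanged, and shows that $S^\ell$ has no component of degree zero. Thus $S^\ell\in H^2(\Sigma)$ and $S^{2\ell}=0$, so $\SH^*(M^0)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) holds because $Z^0$ is constructed from $M^\circ$ alone. In part (2), every component $V$ of $\Sigma^\circ$ has boundary, and we must show that its ordinary symplectic cohomology is $H^*(Z(V),\cP)$. If $\chi(V)<0$, this is Theorem \ref{thm:homog} with $\cC=\emptyset$. For the annulus both sides are $\Bbbk[z^{\pm1}]\otimes H^*(S^1)$, and for the disk both vanish. For part (3), the algebra $H^*(Z^0,\cP)$ vanishes exactly when $Z^0$ is empty, which means that $\Sigma^\circ$ is a union of disks. By Proposition \ref{prop:position}(1), such disks contain no vanishing cycles, so they come from components of $M^\circ$ which are affine lines.
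\end{proof}

\subsection{Stable curves and other examples}

Let $M^0$ be a compact stable curve with smooth locus $M^{\mathrm{sm}}$, and let $C_p$ be the vanishing cycle of a node $p$. Put $T=z/(1+z)$. The direct limit of the $R^d$ is the subalgebra
\[
\SH^*(M^0)\subset H^*(M^{\mathrm{sm}})\times\prod_pH^*(C_p)[T]
\]
of tuples $(\alpha,g_p)$ such that $g_p(0)$ and $g_p(1)$ are the restrictions of $\alpha$ to the two branches at $p$.

For one non-separating node, the even part is generated by $T-T^2$ and $T^2-T^3$. This is the ring of the nodal cubic found in \cite{JYZ}. For one separating node, the even part is $\Bbbk[T]$. At a large complex structure limit with smooth total space, $M^{\mathrm{sm}}$ is a union of pairs of pants, we may take $\phi=\psi$, and $\cL$ is ample. Floer theory then recovers both mirrors:
\[
Z=\operatorname{Proj}\Big(\Bbbk\oplus\bigoplus_{d\ge1}\HF^0(\phi^d)\Big),\qquad Z^0=\operatorname{Spec}\SH^0(M^0).
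\]

For an irreducible compact curve of arithmetic genus $g$ whose only singularity is an ordinary cusp, we obtain the symplectic cohomology of a once-punctured surface of genus $g-1$. For a compact rational curve whose only singularity is $y^2=x^{2g+1}$, with $g\ge2$, we obtain zero.

\begin{remark}
For an irreducible compact curve of arithmetic genus $g$ with $k$ nodes, the formula above shows that the torsion submodule of the odd part has dimension $2g-2k$ over $\CC$. For $k\ge2$ this corrects the explicit module structure stated in \cite[\S\S2.2, 7.2]{JYZ}. The correction is the same on both sides of the mirror.
\end{remark}

\begin{remark}
If a fiber has no Morsification, the Seidel class is not defined by the construction used here, and Theorem \ref{thm:main} does not apply. A power of the monodromy is still a positive multitwist. So if $\phi$ has infinite order or $\Sigma$ has boundary, the argument above identifies the direct limit along any even class in $\HF^*(\phi)$ with the cohomology of $\cP$ on an open subscheme of $Z$. We do not determine which subscheme should be attached to such a fiber.
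\end{remark}

\end{document}
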